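\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\sw}[2]{[#1\,{:}\,#2]}

\title{Binary Voting Agendas:\\ Polynomial Size, Optimal Length, and Small Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of implementing a voting rule by sophisticated majority voting on a binary agenda, the common generalization of the amendment and successive procedures. We show that every implementable rule on $m$ alternatives with a Boolean circuit of size $N$ has an agenda with $O(m^2N)+m^{O(1)}$ nodes. Hence agenda size and circuit size are polynomially equivalent. For instance, one agenda of polynomial size, fixed before the preferences are known, elects a designated alternative whenever any agenda can. We also show that $\binom m2+O(m^{3/2}\log m)$ votes suffice for every implementable rule, while some rules need $\binom m2$. Finally, we construct a voting tree with polynomially many leaves whose winner always beats at least $m/5$ alternatives.
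\end{abstract}

\section{Introduction}

A parliament chooses among several proposals by a sequence of yes/no votes. A \emph{binary agenda} prescribes which vote follows which result. The amendment procedure and the successive procedure are the best-known examples. \citet{BCNW} analyzed agenda control, manipulation, and uncertainty for these two procedures, and proposed a game-theoretic treatment as a next step. If voters look ahead, then each vote is in effect a contest between the two alternatives that would eventually result. An agenda is then a device that computes a winner from the majority relation by pairwise contests alone.

There are three reasons to ask how efficient this device is. First, the answer measures the power of the agenda setter. The control algorithms of \citet{BCNW} take the voters' preferences as input, and one would like to know what a chair can achieve without them.

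Second, social choice theory has produced many ways of selecting a good alternative from a cyclic majority relation. That such a rule is implementable means little if its agenda is too large to write down or requires exponentially many votes.

Third, small agendas with good outcomes have been hard to find. Every majority relation has an alternative that beats half of the others. Yet the best guarantee we know of in the literature for voting trees of polynomial size is logarithmic.

\subsection{Related Work}

Sophisticated voting on agendas goes back to \citet{Far} and \citet{MN}. \citet{Mil} relates agenda outcomes to the top cycle, and \citet{SW} and \citet{Banks} analyze the amendment procedure. \citet{Hor21} characterizes broader legislative formats. \citet{Yang} continues the complexity analysis of control for the two standard procedures.

\citet{Mou} shows that no agenda implements the Copeland rule. \citet{ST} determine what can be implemented on two tournaments, and \citet{Trick} searches by computer for the smallest trees on three and four alternatives. The closest work to ours is due to \citet{Hor12}, who proves that a rule is implementable if and only if it is implementable on every pair of tournaments. Building on the algebraic theory of tournaments~\citep{Mar}, he also derives sufficient conditions that cover many tournament solutions~\citep{Hor13,BBH}. These are existence results, and we know of no polynomial bound on size or length in this line of work. We reprove a characterization along the way, but our contribution is the bounds.

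\citet{FPS} ask how many alternatives the winner of a voting tree can be guaranteed to beat. A balanced knockout guarantees about $\log m$. They show that no tree guarantees asymptotically more than $3/4$ of the maximum score.\footnote{In their extremal tournaments the maximum score is about $2m/3$. The absolute bound $3m/8$ quoted in~\citep{LW} therefore does not follow, and there is no conflict with Corollary~\ref{cor:examples}.} \citet{IIL} obtain the guarantee $(\sqrt2+o(1))\sqrt m$ with trees of superpolynomial size. They also show that trees can do arithmetic when the tournament is a cycle on three given alternatives. We borrow the idea of computing inside a cycle, and one gadget, from them. \citet{LW} show that uniformly random balanced trees of large depth give no linear guarantee.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Quantity & Bound & Reference\\
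\midrule
Size, for a rule with circuit size $N$ & $O(m^2N)+m^{O(1)}$ & Thm.~\ref{thm:size}\\
Length, for every rule & $\le\binom m2+O(m^{3/2}\log m)$ & Thm.~\ref{thm:length}\\
Length, for some rule ($m$ large) & $\ge\binom m2$ & Thm.~\ref{thm:length}\\
Guaranteed wins, polynomial size & $\ge(m-1)/2$ & Cor.~\ref{cor:examples}\\
Guaranteed wins, polynomial tree size & $\ge m/5$ & Thm.~\ref{thm:tree}\\
\bottomrule
\end{tabular}
\caption{Results for implementable rules on $m$ alternatives. Size counts the nodes of an agenda, length counts the votes taken, and tree size counts the leaves when no subagenda is shared.}
\label{tab:results}
\end{table}

\subsection{Our Contributions}

Table~\ref{tab:results} lists our results. The main one says that an implementable rule has a small agenda if and only if it has a small Boolean circuit. The agenda can be computed from the circuit in polynomial time. This gives polynomial-size agendas for control without information and for selecting from the bipartisan set. Second, we determine the worst-case number of votes asymptotically: it is one per pair of alternatives. Third, we show that sharing subagendas is unavoidable in general, but is not needed for a linear guarantee.

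The difficulty in all three results is that one fixed agenda must work for every tournament. Our agendas locate a suitable majority cycle, use it to store bits, read the tournament into these bits, and finally turn bits back into an alternative.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces agendas and the structure of implementable rules. Section~\ref{sec:tools} develops the basic constructions. Sections~\ref{sec:size}, \ref{sec:length}, and~\ref{sec:trees} treat size, length, and voting trees. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a set of $m$ alternatives with a fixed order. An odd number of voters with linear preferences induces a majority tournament $T$ on $A$, and every tournament arises in this way~\citep{McG}. We write $a\to a'$ if $a$ beats $a'$, and $a\succeq a'$ if $a\to a'$ or $a=a'$. Neither relation need be transitive. The subtournament on $S\subseteq A$ is $T[S]$. The \emph{top cycle} is the smallest nonempty set whose members beat all other alternatives. It is strongly connected, and it consists either of a Condorcet winner or of at least three alternatives. Logarithms are binary.

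We write $aa'$ for the winner of $a$ against $a'$, with $aa=a$. Products are read from the left: for a \emph{word} $\omega=s_1\cdots s_t$, we have $v\omega=(\cdots((vs_1)s_2)\cdots)s_t$. Repeating the last letter of a word does not change its effect, so words can be padded.

\begin{definition}[Agenda]
An \emph{agenda} is a rooted acyclic digraph whose nodes are called \emph{gates}. A gate is either a leaf labeled by an alternative or has two children. The \emph{value} of a leaf is its label, and the value of any other gate is the product of the values of its children. The \emph{outcome} is the value of the root. The \emph{size} is the number of gates, the \emph{length} is the number of arcs on a longest path, and the \emph{tree size} is the number of leaves after unfolding the agenda into a \emph{voting tree}.
\end{definition}

The parliament starts at the root and decides by majority, at each gate, to which child it moves. Under sophisticated voting it arrives at the outcome defined above~\citep{MN}. The length is the largest number of votes taken. We use the same symbol for a gate and its value.

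A \emph{rule} on $S$ maps each tournament on $S$ to a member of $S$. It is \emph{implementable} if it is the outcome function of an agenda whose set of leaf labels is $S$.

\begin{example}
The sincere amendment winner is the value of $a_1a_2\cdots a_m$. The amendment procedure with sophisticated voters corresponds, up to reversing the order, to the gates $g_1=a_1$ and $g_i=a_ig_1\cdots g_{i-1}$~\citep{SW,Banks}. This agenda has size $O(m^2)$ but tree size $2^{m-1}$. Thus even the standard procedure has a short description only because it shares subagendas.
\end{example}

A \emph{walk} is a sequence $z_1,\dots,z_K$ with $z_{j+1}\succeq z_j$ for all $j$. It \emph{captures} $v$ if $z_j\succeq v$ for some $j$. For a list $Z$ of gates, let $\Lambda_Z(s)$ be the product, in balanced bracketing, of the gates $sz$ with $z\in Z$. This gadget is from~\citep{IIL}. The following facts are immediate.

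\begin{observation}\label{obs:basic}
\begin{enumerate}
\item If the walk $z_1,\dots,z_K$ captures $v$, then $vz_1\cdots z_K=z_K$. Otherwise $vz_1\cdots z_K=v$.
\item If some member of $Z$ beats $s$, then $\Lambda_Z(s)$ is such a member. Otherwise $\Lambda_Z(s)=s$.
\item A gate built from input gates with values in $S$ has a value in $S$. If it uses an input in the top cycle of $T[S]$, then it lies in that top cycle.
\end{enumerate}
\end{observation}

A \emph{module} is a set $B$ such that every alternative outside $B$ beats all or none of $B$. A tournament on at least three alternatives is \emph{prime} if all its proper modules have at most one element. Prime tournaments are strongly connected. By the theorem of \citet{Gal}, a strongly connected tournament on at least three alternatives has exactly one partition into modules with a prime quotient, and every proper module lies in one class of this partition.

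\begin{definition}[Type]
Suppose that $T[S]$ has no Condorcet winner. Its \emph{blocks} are the classes of Gallai's partition of its top cycle. Its \emph{parts} are the blocks and, if nonempty, the complement of the top cycle. Its \emph{type} consists of the partition into parts and the directions of the arcs between them.
\end{definition}

The type is determined by the set of arcs joining different parts, and it does not change when arcs inside parts are reversed. The part containing $aa'$ depends only on the parts containing $a$ and $a'$.

The tournament on the blocks has a Hamiltonian cycle~\citep{Cam}. So, given a block $B$, we can order all blocks so that each beats the previous one and $B$ beats the last. Listing one alternative from each block in this order gives an \emph{entry word} $\omega$ for $B$. For every $v$ in the top cycle, all members of $B$ beat $v\omega$. Entry words can be found in polynomial time, as in the control algorithm for the amendment procedure in~\citep{BCNW}.

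\begin{definition}[Modular rule]
The rule on a one-element set is \emph{modular}. A rule $f$ on a larger set $S$ is modular if it selects the Condorcet winner whenever there is one, and if for every type $\sigma$ there are a block $B_\sigma$, a nonempty set $S_\sigma\subseteq B_\sigma$, and a modular rule $f_\sigma$ on $S_\sigma$ such that $f(T)=f_\sigma(T[S_\sigma])$ for all $T$ of type $\sigma$.
\end{definition}

\begin{observation}\label{obs:modular}
Every implementable rule is modular.
\end{observation}

\begin{proof}
We use induction on $|S|$. The outcome lies in the top cycle, which settles the case of a Condorcet winner. Fix a type $\sigma$. It determines the part containing each gate, and the part containing the root is a block $B_\sigma$. Whenever a gate in $B_\sigma$ has only one child in $B_\sigma$, replace the gate by that child. What remains below the root is an agenda on some $S_\sigma\subseteq B_\sigma$ with the same outcome on all tournaments of type $\sigma$. Its rule is modular by induction.
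\end{proof}

\section{Computing Inside a Majority Cycle}\label{sec:tools}

A \emph{triangle} consists of gates $x,u,b$ with $b\to x\to u\to b$. A \emph{bit} of the triangle is a gate with value $x$, read as $0$, or value $b$, read as $1$. For bits $\beta,\beta'$ we have
\[
\beta\vee\beta'=\beta\beta',\qquad \neg\beta=\beta ubx .
\]
Hence Boolean circuits and formulas can be evaluated on bits with constant overhead, and a disjunction costs exactly one gate.

A \emph{ladder} of height $K$ for a gate $s$ is a list of gates $z_1,\dots,z_K$ such that $s,z_1,\dots,z_K$ is a walk, $z_K=b$, and $z_j\succeq x$ for all $j$. A ladder lets us eliminate $s$ using only opponents that can themselves eliminate $x$.

All constructions below are independent of the tournament; only the values of their gates depend on it.

\subsection{Finding a triangle}

\begin{lemma}\label{lem:frame}
From a list of $k$ gates with value set $S$ one can build gates $x,u,b$ and a list $Y$ of $k+1$ gates, where $x$ uses every input. This adds $O(k^2)$ gates, adds $O(k)$ to the length, and multiplies the tree size by $2^{O(k)}$. If $T[S]$ has no Condorcet winner, then:
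\begin{enumerate}
\item $x,u,b$ is a triangle, and $x$ and $b$ lie in different blocks of $T[S]$;
\item every gate $s$ with value in $S$ has the ladder $\Lambda_Y(s),b$;
\item for every such $s$, the gate $\tau(s):=\Lambda_Y(s)\,ubx$ is a bit, and $\tau(x)=\tau(b)=0$ and $\tau(u)=1$.
\end{enumerate}
\end{lemma}

We call $(x,u,b,Y,\tau)$ the \emph{frame} of the list.

\begin{proof}
Let the list be $s_1,\dots,s_k$. The \emph{chain} starting at a gate $g_0$ consists of $g_0$ and the gates $g_i=s_ig_0\cdots g_{i-1}$ for $1\le i\le k$. By induction and Observation~\ref{obs:basic}, $g_i=s_i$ if $s_i$ beats $g_0,\dots,g_{i-1}$, and $g_i=g_{i-1}$ otherwise. Hence $g_i\succeq g_j$ for $i\ge j$, and the chain captures every member of $S$.

Let $X$ be the chain starting at $s_1$, with last gate $x$. Let $Y$ be the chain starting at $x$, with last gate $b$. Put $u=\Lambda_X(b)$. The resource bounds follow from the recursion.

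We have $b\succeq y\succeq x$ for all $y\in Y$. Since $x$ is not a Condorcet winner, $Y$ is not constant, and so $b\to x$. Thus $b$ does not occur in $X$. As $X$ captures $b$, the gate $u$ is a member of $X$ that beats $b$. It follows that $u\ne x$ and $x\to u$.

Both $x$ and $b$ lie in the top cycle. If they were in one block, then all of $Y$ would be in that block. Some alternative beats the entire block, and $Y$ would fail to capture it. This proves~(1).

Since $Y$ captures $s$, the gate $y=\Lambda_Y(s)$ has a value in $Y$ and satisfies $y\succeq s$. This proves~(2). Finally, $yubx$ equals $b$ if $y\to u$, and equals $x$ if $u\to y$. Now (3) follows from $\Lambda_Y(x)=\Lambda_Y(b)=b$ and $\Lambda_Y(u)\to u$.
\end{proof}

\subsection{From bits to alternatives}

The next lemma lets bits decide which of several words is applied to $x$. Its bounds are relative to the inputs, which are the triangle, the letters, their ladders, and the bits.

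\begin{lemma}\label{lem:select}
Let $x,u,b$ be a triangle. Let $\omega_1,\dots,\omega_M$ be words of length $t$ that share their first $t-L$ letters, where each letter is a gate with a ladder of height at most $K$. Let $\beta_1,\dots,\beta_M$ be bits of which exactly one, $\beta_{h^*}$, is $1$. One can build gates $P_1,\dots,P_t$, each using $x$, such that $P_i$ is the product of $x$ and the first $i$ letters of $\omega_{h^*}$. The construction
\begin{enumerate}
\item[(a)] adds $(MKt)^{O(1)}$ gates,
\item[(b)] adds $O(K^2+Kt)+L\lceil\log M\rceil$ to the length, and
\item[(c)] multiplies the tree size by at most $2^{O(K)}(2KM)^{O(t)}$.
\item[(d)] If $K=2$ and $L=1$, then $P_t$ is a product of $M$ factors, which may be bracketed arbitrarily. The last letter of $\omega_h$ and its ladder are used only by the $h$th factor, along paths of length at most $2t+O(1)$.
\end{enumerate}
\end{lemma}

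\begin{proof}
Fix $h$, let $\omega_h=s_1\cdots s_t$ and $\beta=\beta_h$, and put $p_i=xs_1\cdots s_i$. We write $\sw pq$ for a gate whose value is $p$ if $\beta=1$ and $q$ if $\beta=0$. To begin with,
\[
\sw bx=\beta,\quad \sw xb=\neg\beta,\quad \sw ux=\beta u,\quad \sw xu=(\neg\beta)u .
\]
For a ladder $z_1,\dots,z_K$, which ends in $b$, define for $j=K-1,\dots,1$
\begin{align*}
\sw x{z_j}&=z_j\,\sw{z_{j+1}}x\cdots\sw{z_K}x\,\sw ux\,x,\\
\sw{z_j}x&=z_j\,\sw x{z_{j+1}}\cdots\sw x{z_K}\,\sw xu\,x .
\end{align*}
For one value of $\beta$, the gate $z_j$ meets only $x$ and survives. For the other, it is carried along the walk $z_j,\dots,b,u,x$.

Next we construct $\sw{p_i}u$ and $\sw{p_i}x$, starting from $\sw{p_0}u=\sw xu$ and $\sw{p_0}x=x$. If $z_1,\dots,z_K$ is the ladder of $s_i$, put
\begin{align*}
\sw{p_{i-1}}{z_j}&=\sw x{z_j}\,\sw{p_1}x\cdots\sw{p_{i-1}}x,\\
\sw{p_i}u&=s_i\,\sw{p_{i-1}}{z_1}\cdots\sw{p_{i-1}}{z_K}\,\sw{p_{i-1}}u,\\
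\sw{p_i}x&=\sw{p_i}u\,\sw{p_{i-1}}x .
\end{align*}
For $\beta=1$ these equations hold because $p_0,p_1,\dots$ is a walk and $p_i=s_ip_{i-1}$. For $\beta=0$ they read $z_jx\cdots x=z_j$, then $s_iz_1\cdots z_Ku=u$, and then $ux=x$.

It remains to combine the words. For $i\le t-L$, let $P_i$ be the product of $x$ with the first $i$ common letters. Define
\[
G^h_{i,0}=\sw{p_i}x,\qquad G^h_{j,j}=P_j,\qquad G^h_{i,j}=G^h_{i-1,j}\,G^h_{i,j-1}\quad(0<j<i),
\]
and for $i>t-L$ let $P_i=\prod_hG^h_{i,i-1}$. Put $P_0=x$. We claim that $P_i$ has the required value, that $G^{h^*}_{i,j}=P_i$, and that $G^h_{i,j}=P_j$ for $h\neq h^*$. This follows by induction on $i+j$, where $P_i$ counts as $(i,i)$. Indeed, the product defining $G^h_{i,j}$ is $P_{i-1}P_i$ for $h=h^*$ and $P_jP_{j-1}$ otherwise. One factor of $P_i$ has the required value, and all others have the value $P_{i-1}$, which does not beat it.

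We turn to the bounds. Part~(a) is clear. The ladder recursion has $K$ levels. Each adds $O(K)$ to the length and, up to a constant term, at most doubles the total tree size so far. The recursion for $\sw{p_i}x$ has $t$ levels. In total it adds $O(Kt)$ to the length and multiplies the tree size by $(2K)^{O(t)}$. In the last recursion, $i+j$ drops by one at every step. So a path meets at most $2t$ of the gates $G^h_{i,j}$ and at most $L$ of the $M$-fold products. This gives (b) and~(c).

For (d), a path from $G^h_{t,t-1}$ needs $t-1$ steps to reach $\sw{p_t}x$. It needs at most $t+O(1)$ further steps to reach $s_t$ or its ladder.
\end{proof}

In a frame, every gate with value in $S$ has a ladder of height two. We can therefore apply the lemma repeatedly, using the gates $P_1,\dots,P_i$ found so far as the common prefix and choosing one more letter each time.

\begin{observation}\label{obs:words}
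Given the frame of a list of $k$ gates and bits that encode a word $\omega$ of length $t$ over the list, the products of $x$ with all prefixes of $\omega$ can be built with $(kt)^{O(1)}$ gates.
\end{observation}

\subsection{From the tournament to bits}

To learn about an alternative $v$, we apply \emph{tests} of the form $\tau(ve)$, where $e$ is a word. Short tests suffice, but there are exponentially many of them. We find the right ones by partition refinement, in the manner of Angluin's algorithm for learning automata~\citep{Ang}. An extra difficulty is that an adaptively chosen letter can be used only after we have learned how to reach it from~$x$.

\begin{lemma}\label{lem:read}
Consider the frame of a list $s_1,\dots,s_k$ with value set $S$, and suppose that $T[S]$ has no Condorcet winner.
\begin{enumerate}
\item Two members $v,v'$ of $S$ lie in different parts if and only if $\tau(ve)\ne\tau(v'e)$ for some word $e$ over $S$ of length at most $|S|$.
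\item With $k^{O(1)}$ gates one can build, for all $i,j$, a bit that is $1$ if and only if $s_i\to s_j$ and these two lie in different parts.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ and $v'$ lie in one part, then so do $\tau(ve)$ and $\tau(v'e)$. Since $x$ and $b$ lie in different blocks, the two bits are equal. For the remaining claims we describe an algorithm, prove it correct, and then simulate it by gates.

Append $x,u,b$ to the list. The algorithm maintains a set $R$ of indices. For each $r\in R$ it stores an \emph{access word} $\alpha_r$ over the list with $x\alpha_r=s_r$. It also maintains a set $E$ of words whose letters have indices in $R$. The \emph{signature} of $v$ is $(\tau(ve))_{e\in E}$.

Initially, $R$ consists of the indices of $x,u,b$, with access words $x$, $bu$, and $b$. The set $E$ consists of the empty word and the word $u$. The signatures of $x,u,b$ are then $(0,0)$, $(1,1)$, and $(0,1)$. Apply the following steps as long as possible.
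\begin{enumerate}
\item[(R1)] If $s_i$ and $s_j$ have equal signatures but $\tau(s_is_re)\ne\tau(s_js_re)$ for some $r\in R$ and $e\in E$, then add the word $s_re$ to $E$.
\item[(R2)] If $i\notin R$, $r\in R$, and $s_is_r$ and $s_r$ have different signatures, then add $i$ to $R$ with access word $\alpha_rs_i$.
\end{enumerate}
In (R2) we have $s_i\to s_r$, so the new access word is correct. Moreover, every $r\in R$ always has some $r'\in R$ such that $s_r\to s_{r'}$ and the two signatures differ. Step (R1) increases the number of signatures occurring in $S$. Hence there are $O(k)$ rounds, and the words in $E$ have length at most $|S|$.

Consider the final state, and suppose that $s_i$ has the signature of $s_r$ for some $r\in R$. As (R1) does not apply, $s_is_{r'}$ has the signature of $s_rs_{r'}=s_r$, which differs from that of $s_{r'}$. As (R2) does not apply, $i\in R$.

So, for $i\notin R$ and $r\in R$, the signatures of $s_i$ and $s_r$ differ, whereas those of $s_is_r$ and $s_r$ agree. Thus $s_r\to s_i$. The access words show that every $s_r$ lies in the top cycle. Hence $R$ is exactly the set of indices of entries in the top cycle.

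Each signature class in the top cycle is a module of it. Otherwise there would be $v\to w\to v'$ in the top cycle, with $v,v'$ in the class and $w$ outside, and (R1) would apply to $vw=v$ and $v'w=w$. These modules are proper, so each lies in a block. By the first paragraph, the signature classes are exactly the parts. This proves~(1). The bit in (2) is $1$ if and only if $s_is_j$ and $s_j$ have different signatures.

All decisions of the algorithm depend only on the table of bits $\tau(s_is_je)$ with $e\in E$. A Boolean circuit of polynomial size therefore carries out one round. When a word $e$ is added, we obtain a gate for each of its letters by applying Observation~\ref{obs:words} to the letter's access word. From these gates we build the new table entries. Padding the words and the number of rounds makes the construction independent of the tournament.
\end{proof}

\section{The Size of Agendas}\label{sec:size}

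A Boolean circuit for a rule receives the directions of the $\binom m2$ arcs and outputs the indicator vector of the winner. We consider the following problem.

\begin{quote}
\textsc{Agenda Design}\\
\textbf{Input:} A Boolean circuit of size $N$ that computes a modular rule $f$ on $A$.\\
\textbf{Task:} Construct an agenda that implements $f$.
\end{quote}

The idea is to read the type, let the circuit choose the next set of alternatives, and start again on that set. An agenda cannot see inside a block from outside, so each stage needs a new triangle. What has been learned is handed from one triangle to the next.

\begin{theorem}\label{thm:size}
\textsc{Agenda Design} can be solved in polynomial time, with an agenda of size $O(m^2N)+m^{O(1)}$. Conversely, an agenda of size $N$ yields a Boolean circuit of size $O(m^2N)$ for its rule. In particular, a rule is implementable if and only if it is modular.
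\end{theorem}

\begin{proof}
For the converse, represent each gate by the indicator vector of its value. A product then costs $O(m^2)$ Boolean gates.

Our agenda has $m$ stages. A stage receives a list $(s_a)_{a\in A}$ with value set $S$, the frame of this list, and some \emph{memory gates} with values in $S$. We maintain the following invariant. If $T[S]$ has a Condorcet winner, then this winner is $f(T)$. Otherwise:
\begin{enumerate}
\item $s_a=a$ for $a\in S$, and $s_a=\min S$ for $a\notin S$.
\item The memory gates are bits of the frame that encode $S$ and a tournament $D$ on $A$.
\item For a tournament $Q$ on $S$, let $g(Q)$ be the value of $f$ on $D$ after replacing $D[S]$ by $Q$. Then $g$ is a modular rule on $S$, and $g(T[S])=f(T)$.
\end{enumerate}
Initially $s_a=a$ for all $a$, and $D$ is any fixed tournament.

We describe a stage assuming that $T[S]$ has no Condorcet winner. By Lemma~\ref{lem:read} we obtain bits encoding its type $\sigma$. Let $Q_\sigma$ be the tournament of type $\sigma$ in which every part is ordered transitively by the fixed order. For $a\in S$, let $Q_\sigma^a$ arise from it by moving $a$ to the top of its part.

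Let $B_\sigma$, $S_\sigma$, and $g_\sigma$ witness the modularity of $g$. If $a\in S_\sigma$, then $a$ is the Condorcet winner of $Q^a_\sigma[S_\sigma]$, and so $g(Q_\sigma^a)=a$. If $a\notin S_\sigma$, then $g(Q^a_\sigma)\neq a$. Hence $m$ copies of the given circuit determine $S':=S_\sigma$ and its block $B_\sigma$. Let $D'$ be $D$ with $D[S]$ replaced by $Q_\sigma$. The rule on $S'$ defined by $D'$ as in (3) is $g_\sigma$, and $g_\sigma(T[S'])=f(T)$.

Next we compute an entry word $\omega$ for $B_\sigma$, padded to length $m$. Observation~\ref{obs:words} gives the prefix products $P_1,\dots,P_m$ of $x\omega$. Every member of $S'$ beats $P_m$. So the same observation gives the new list $s'_a=x\omega a'$, where $a'=a$ for $a\in S'$ and $a'=\min S'$ otherwise.

Build the frame of the new list, with triangle $x',u',b'$. For each bit $\beta$ in the encoding of $(S',D')$, apply Lemma~\ref{lem:select}, in the old frame, to the words
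\[
P_1\cdots P_m\,x'\quad\text{and}\quad P_1\cdots P_m\,b'
\]
with the bits $\neg\beta$ and $\beta$. The result is $x'$ if $\beta=0$ and $b'$ if $\beta=1$. These are the new memory gates. The invariant holds again, and $|S'|<|S|$.

Now suppose that $T[S]$ has a Condorcet winner $w$. All inputs of the stage have values in $S$, and every output uses $x=w$. By Observation~\ref{obs:basic}, every output has value $w$, so the invariant is preserved. This case occurs by stage $m$ at the latest. Hence any entry of the final list can serve as the root.

Each stage consists of $m$ copies of the circuit and $m^{O(1)}$ other gates, all constructible in polynomial time. The last assertion follows from Observation~\ref{obs:modular}, since every rule has some circuit.
\end{proof}

A tournament solution $F$ is \emph{composition-consistent} if, for every partition of $T$ into modules, $F(T)$ is the union of the sets $F(T[B])$ over the modules $B$ that $F$ selects in the quotient. The bipartisan set and the minimal covering set have this property~\citep{LLL}, lie in the top cycle, and are computable in polynomial time~\citep{BF}.

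\begin{corollary}\label{cor:examples}
In time polynomial in $m$ one can construct agendas on $A$ with the following outcomes in every tournament:
\begin{enumerate}
\item the best member of the top cycle according to a given ranking of $A$;
\item a member of $F(T)$, where $F$ is a fixed composition-consistent solution that lies in the top cycle and of which some member can be found in polynomial time;
\item an alternative that beats at least $(m-1)/2$ others.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we give a modular rule computable in polynomial time. For (1), let $S_\sigma$ consist of the best member of the top cycle. For (2), let $S_\sigma$ be a block selected by $F$ in the tournament on the parts, and recurse.

For (3), give a block $B$ the score $(|B|-1)/2$ plus the number of alternatives outside $B$ that it beats. Let $S_\sigma$ be a block of highest score, and recurse. The score of $B$ is the average number of wins of its members. The average over the top cycle is at least $(m-1)/2$, so the highest score is at least that. By induction, the chosen alternative has at least $(|B|-1)/2$ wins inside its block $B$.
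\end{proof}

For the mere existence of these agendas, see \citet{Hor12,Hor13}; the new point is their size. No agenda on $A$ has an outcome outside the top cycle. So part~(1) says that a chair who knows nothing about the preferences does as well as one who knows everything. Part~(3) is optimal on regular tournaments.

Theorem~\ref{thm:size} fails for tree size, even for the rule in part~(1).

\begin{proposition}\label{prop:trees}
Let $m\ge3$. A voting tree on $A$ that elects $p$ whenever $p$ lies in the top cycle has at least $2^{m-2}$ leaves.
\end{proposition}

\begin{proof}
Consider a leaf labeled $a\ne p$, and list $A$ as $v_1=a,v_2,\dots,v_m=p$. Let $v_{i+1}\to v_i$, and let $v_i\to v_j$ for $j\ge i+2$. This tournament is strongly connected, so $p$ wins. Along the path from the leaf to the root, the index of the value rises by at most one per step. Hence each of $v_2,\dots,v_{m-1}$ enters the path from a different sibling subtree.

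So, in the subtree spanned by the leaves not labeled $p$, every leaf lies below at least $m-2$ branching nodes. This subtree has at least $2^{m-2}$ leaves.
\end{proof}

\section{The Length of Agendas}\label{sec:length}

We now ignore size and count votes. Let $\ell(m)$ be the least number such that every implementable rule on at most $m$ alternatives has an agenda of length at most $\ell(m)$.

The idea is to run agendas for all the rules $f_\sigma$ in parallel and then select the right one. There are few types with a large block, and the votes saved in this way pay for the selection.

\begin{theorem}\label{thm:length}
We have $\ell(m)\le\binom m2+O(m^{3/2}\log m)$. For all sufficiently large $m$, we have $\ell(m)\ge\binom m2$.
\end{theorem}

\begin{proof}
The lower bound is a counting argument in the style of \citet{RS}. A uniformly random tournament is not prime with probability at most
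\[
\sum_{r=2}^{m-1}\binom mr2^{-(r-1)(m-r)}=o(1).
\]
So for large $m$ there are $\pi>2^{\binom m2-1}$ prime tournaments. Each is the only tournament of its type, and its blocks are singletons. Hence every assignment of winners to them extends to a modular rule, which is implementable by Theorem~\ref{thm:size}. An agenda of length at most $d$ unfolds into a perfect tree with $2^d$ leaves, since a leaf $a$ can be replaced by $aa$. Thus $m^{2^{\ell(m)}}\ge m^\pi$, which gives the bound.

For the upper bound, let $f$ be modular on $A$, where $m\ge3$, and build the frame of the list $A$. Our root will use $x$, so it is correct whenever there is a Condorcet winner. Suppose that there is none. We proceed in four steps.

\paragraph{Recognizing the type.}
Take the disjunction over all words in Lemma~\ref{lem:read}(1). This decides, within length $O(m\log m)$, whether $aa'$ and $a'$ lie in different parts. That happens exactly if $(a,a')$ is an arc joining different parts. Hence, for every type $\sigma$, we have a bit $I_\sigma$ of length $O(m\log m)$ that is $1$ exactly if $T$ has type $\sigma$. There are at most $2^{\binom m2}$ types. So any Boolean function of the type is a disjunction of length at most $\binom m2+O(m\log m)$.

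\paragraph{Grouping the types.}
Let $r$ be the size of a largest block of $\sigma$, so that $1\le r\le m-2$. There are at most $m-r+1$ blocks. Fix an entry word $\omega_\sigma$ for $B_\sigma$, padded to length $m-r+1$. Group the types by the pair $(r,\omega_\sigma)$. A type is determined by a largest block and the tournament obtained by contracting that block. So a group has at most $m^{m-r}2^{\binom{m-r+1}2}$ members.

Let $g_\sigma$ be an agenda for $f_\sigma$ of length at most $\ell(r)$. For each nonempty group $(r,\omega)$, apply Lemma~\ref{lem:select} with $L=1$ to the words $\omega g_\sigma$ and the bits $I_\sigma$ of its members. Call the result $H_{r,\omega}$. If the type $\sigma$ of $T$ is in the group, then $H_{r,\omega}=x\omega_\sigma g_\sigma=f(T)$. By part~(b) of the lemma, the length of $H_{r,\omega}$ is at most
\[
\max\{\ell(r),O(m\log m)\}+\tbinom{m-r+1}2+O((m-r)\log m).
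\]

\paragraph{Evaluating the entry word.}
In parallel, we build the prefix products $P_1,\dots,P_m$ of $x\omega_\sigma$ for the true type $\sigma$, with $\omega_\sigma$ padded to length $m$. We choose up to $L=\lceil\sqrt m\rceil$ letters at a time, by Lemma~\ref{lem:select} with $M\le m^L$. The control bits are functions of the type, and they are all computed in parallel. Each of the $O(\sqrt m)$ applications adds $O(m+L^2\log m)=O(m\log m)$ to the length. So the gates $P_i$ have length at most $\binom m2+O(m^{3/2}\log m)$.

\paragraph{Selecting the group.}
Apply Lemma~\ref{lem:select} with $L=1$ to the words $P_1\cdots P_mH_{r,\omega}$. The control bits say which group contains the type. The result is $f(T)$, since $f(T)\in B_\sigma$ beats $P_m$.

Bracket the final product first within equal values of $r$ and then across them. There are at most $m^{m-r+1}$ groups for each $r$. By part~(d), a path from the root to $H_{r,\omega}$ has length at most $2m+O((m-r)\log m)$. A path to any other input has length $O(m\log m)$.

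\medskip
Altogether, for some constant $c$, the length of the agenda is at most the maximum of $\binom m2+c\,m^{3/2}\log m$ and the numbers
\[
\ell(r)+\tbinom{m-r+1}2+2m+c(m-r)\log m,\qquad 2\le r\le m-2 .
\]
In this range $r(m-r)\ge2m-4$, and therefore
\[
\tbinom r2+\tbinom{m-r+1}2+2m=\tbinom m2-(r-1)(m-r)+2m\le\tbinom m2+(m-r)+4 .
\]
Also $m^{3/2}\log m-r^{3/2}\log r\ge(m-r)\log m$. Induction now gives $\ell(m)\le\binom m2+c'm^{3/2}\log m$ for a sufficiently large constant $c'$.
\end{proof}

\section{Voting Trees of Polynomial Size}\label{sec:trees}

The frame of $A$ has exponential tree size. To obtain small trees, we replace it by a triangle with ladders of logarithmic height, and we use frames only on lists of logarithmic length. Call a gate \emph{small} if it has tree size $m^{O(1)}$ and length $O(\log^2m)$. Our root will use every alternative, so we may assume throughout that $T$ has no Condorcet winner.

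\begin{lemma}\label{lem:global}
There is a triangle $x,u,b$ of small gates, with $x$ using every alternative, such that every $a\in A$ has a ladder $z_{a,1},\dots,z_{a,K}$ of small gates, where $K=2\lceil\log m\rceil+1$.
\end{lemma}

\begin{proof}
Let $\lambda=\lceil\log m\rceil$, and let $x$ be a perfect tree of depth $\lambda$ containing every alternative. Fix $a\in A$. Let $q_0=a,q_1,\dots,q_\lambda=x$ be the gates on the path from a leaf $a$ to the root. They form a walk. Define
\[
c_0=w_0=ax,\qquad c_i=c_{i-1}(q_ix),\qquad w_i=w_{i-1}(c_{i-1}q_i).
\]
Then $a,c_0,\dots,c_\lambda$ is a walk, and $c_i\succeq x$ for all $i$. We claim that
\begin{equation}\label{eq:inv}
w_i=c_i\quad\text{or}\quad x\to w_i\to c_i .
\end{equation}
This holds for $i=0$. If $c_i\ne c_{i-1}$, then $c_i=q_i\to c_{i-1}$ and $w_i=w_{i-1}c_i$. So either $w_i=c_i$, or $w_i=w_{i-1}\to c_i$. In the second case $w_{i-1}\ne c_{i-1}$, and hence $x\to w_i$.

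If $c_i=c_{i-1}$, then $c_{i-1}q_i$ equals $c_i$ unless $q_i\to c_i$. In that case $x\to q_i$, for otherwise $c_i$ would be $q_i$. So both factors of $w_i$ satisfy the condition in~\eqref{eq:inv}. Then $w_i$ does too, and it equals $c_i$ only if both factors do.

If $c_\lambda=x$, then $w_\lambda=x$ by~\eqref{eq:inv}. Suppose that $c_\lambda\ne x$, as is the case whenever $a\to x$. Let $j$ be the last index at which $c_j$ changes, or $0$ if there is none. Then $c_\lambda=c_j=q_j$. Since $q_\lambda=x$, there is a first $i>j$ with $q_i\ne q_j$, and $q_i\to c_\lambda$. By the previous paragraph, none of $w_i,\dots,w_\lambda$ equals $c_\lambda$. Hence $c_\lambda\to x\to w_\lambda\to c_\lambda$.

Write $c^a,w^a$ for the gates $c_\lambda,w_\lambda$ obtained from $a$. Let $b$ be a perfect tree of depth $\lambda$ over all the $c^a$. Some alternative beats $x$, so $b\to x$. Thus $b=c^a\neq x$ for some $a$, and this $w^a$ beats $b$. Put $u=\Lambda_W(b)$, where $W$ lists all the $w^a$. Then $u$ is a member of $W$ that beats $b$. So $u\neq x$, and hence $x\to u$.

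The ladder of $a$ is $c_0,\dots,c_\lambda$, followed by the gates on the path from $c^a$ to $b$. The recursions for $c_i$ and $w_i$ increase the tree size only additively, so all these gates are small.
\end{proof}

From now on, bits refer to this triangle unless stated otherwise. We equip $x$ and $b$ with the ladder $b$, and $u$ with the ladder $x,b$. A gate on a ladder uses the rest of that ladder, or $b$ if it is the last one.

Next we need tests that turn alternatives into bits. It suffices that each test works for a few alternatives.

\begin{lemma}\label{lem:local}
Let $a_1,a_2,a_3\in A$, and let $U$ list these alternatives, their ladders, and $x,u,b$. There is a family of $(\log m)^{O(1)}$ agendas $\varphi(g)$, each with an input gate $g$, such that:
\begin{enumerate}
\item if $g$ is small, then so is $\varphi(g)$;
\item if $g$ has a value in $U$, then $\varphi(g)$ is a bit;
\item some member of the family satisfies $\varphi(x)=0$ and $\varphi(b)=1$.
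\end{enumerate}
\end{lemma}

We call a member as in (3) \emph{good}. Which members are good depends on $T$.

\begin{proof}
Every entry of $U$ starts a walk in $U$ that ends in $b,u,x$. So $T[U]$ has no Condorcet winner, and its top cycle contains $x$. Let $(\hat x,\hat u,\hat b,\hat Y,\hat\tau)$ be the frame of $U$. Its gates are small, because $U$ has $O(\log m)$ entries.

The family has one member for each pair $\omega_0,\omega_1$ of five-letter words over $U$. First apply Lemma~\ref{lem:select}, with the triangle $x,u,b$, to $\omega_0,\omega_1$ and the control gates $\neg g,g$. The result $g'$ equals $x\omega_0$ if $g=x$, and $x\omega_1$ if $g=b$. For any other value of $g$ in $U$, the value of $g'$ is still in $U$. Hence $\hat\tau(g')$ is a bit of the frame of $U$.

Let $\rho$ be the concatenation of the ladders of $a_1,a_2,a_3,u$. Each entry of $U$ is captured by one of these ladders, and each ladder ends in $b$. So $v\rho=b$ for all $v\in U$. Now apply Lemma~\ref{lem:select}, in the frame of $U$, to the words $\rho ux$ and $\rho bb$. We obtain a gate $\varphi(g)$ that equals $x$ if $\hat\tau(g')$ is $0$, and $b$ if it is $1$. This proves~(2).

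The first application has $K=O(\log m)$ and $t=5$. The second has $K=2$ and $t=O(\log m)$. Both have $M=2$. So (1) follows from parts (b) and (c) of Lemma~\ref{lem:select}.

Every entry of $U$ other than $a_1,a_2,a_3$ is reached from $x$ by a walk of at most two steps in $U$. So a shortest walk from $x$ to a member of the top cycle of $T[U]$ has at most five steps. Hence some pair satisfies $x\omega_0=\hat b$ and $x\omega_1=\hat u$, and this pair is good.
\end{proof}

We call the $m^2$ gates $xaa'$, with $a,a'\in A$, \emph{candidates}. Fix a candidate $g=xaa'$ and an alternative $v$, and apply Lemma~\ref{lem:local} to $a,a',v$. A \emph{test} for $(g,v)$ is a map $w\mapsto\varphi(we)$, where $\varphi$ is in the family. The word $e$ is a possibly empty final segment of the ladder of any alternative, followed by at most six letters from $\{x,u,b\}$.

By Observation~\ref{obs:basic}, applying $e$ keeps a value in $U$ inside $U$. So tests return bits on $gv$ and on $v$. We say that $g$ has a \emph{certified win} over $v$ if some test gives different results on $gv$ and $v$. This happens exactly if $g\to v$ and some test separates $g$ from $v$. There are polynomially many tests, so a small bit says whether a win is certified.

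\begin{lemma}\label{lem:count}
Some candidate has at least $m/5$ certified wins.
\end{lemma}

\begin{proof}
Let $d$ be the largest number of certified wins of a candidate. We partition $A$ into classes, show that arcs between classes are certified, and show that the classes are small in terms of $d$. For each pair $(g,v)$ we only use a good $\varphi$.

Let $A_0$ be the set of alternatives captured by the walk $b,u,x,b$. Give each $v\notin A_0$ the label $(a,j)$, where $a$ is the first alternative whose ladder captures $v$, and $j$ is the largest index with $z_{a,j}\succeq v$. The label exists because the ladder of $v$ captures $v$. Also $j<K$, because $v\to b$. The \emph{classes} are $A_0$ and the sets of alternatives with equal labels.

Let $e$ be the walk $b,u,x,b$ or a final segment of a ladder. Suppose that $w,w'\in U$, that $e$ captures $w$ but not $w'$, and that $w'\notin A_0$. Then
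\[
\varphi(we)=1,\qquad \varphi(weux)=0,\qquad w'e=w'eux=w' .
\]
So one of the words $e$ and $eux$ separates $w$ from $w'$.

Any two alternatives from different classes admit such an $e$. If one is in $A_0$, take $b,u,x,b$. If their labels have different first entries, take the earlier ladder. Otherwise take the segment starting at the larger index. An arc between different classes has an endpoint outside $A_0$, and that endpoint beats $x$. So the tail of the arc is the value of a candidate, and the arc is a certified win. Hence at most $md$ arcs join different classes.

Consider the class with label $(a,j)$. Since $z_{a,j}\succeq x$, the gate $z_{a,j}$ has the value of a candidate. The segment $z_{a,j+1},\dots,z_{a,K}$ captures $z_{a,j}$ but no member of the class. So that candidate has a certified win over every member, and the class has at most $d$ members.

Now consider $A_0$. Each of $x,u,b$ is the value of a candidate. Any two of them are separated by a word of at most two letters: use the empty word for $x,b$, the word $x$ for $u,b$, and the word $bx$ for $x,u$. Let $v\in A_0$. Choose $y\in\{x,u,b\}$ with $y\succeq v$, and let $y^+$ be the member of the triangle that beats $y$. Let $e$ separate $y$ from $y^+$.
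\begin{itemize}
\item If $y^+\succeq v$, then $vy=y$ and $y^+y=y^+$. So the word $ye$ separates $v$ from $y^+$, and $y^+$ has a certified win over $v$.
\item Otherwise $vy^+=v$ and $yy^+=y^+$. The bit $\varphi(ve)$ differs from $\varphi(ye)$ or from $\varphi(y^+e)$. So $e$ or $y^+e$ separates $v$ from $y$, and $y$ has a certified win over $v$.
\end{itemize}
Hence $|A_0|\le3d$.

The squares of the class sizes thus sum to at most $|A_0|^2+d(m-|A_0|)\le dm+6d^2$. Counting the arcs between classes gives $m^2-dm-6d^2\le2md$. This inequality fails for $d\le m/5$.
\end{proof}

\begin{theorem}\label{thm:tree}
For every $m\ge2$, one can construct in polynomial time a voting tree with $m^{O(1)}$ leaves and length $O(\log^2m)$ whose outcome beats at least $m/5$ alternatives in every tournament.
\end{theorem}

\begin{proof}
Counting bits and comparing the counts can be done by Boolean formulas of logarithmic depth, constructible in polynomial time~\citep{Weg}. So we obtain small bits that mark the first candidate with the most certified wins. Apply Lemma~\ref{lem:select} to these bits and the $m^2$ words $aa'$, with $t=L=2$ and $K=O(\log m)$. The result is a small gate. Its value is the marked candidate, which has at least $m/5$ wins by Lemma~\ref{lem:count}. The gate uses every alternative, so it returns the Condorcet winner if there is one.
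\end{proof}

\section{Conclusion}\label{sec:conclusion}

Among implementable rules, binary agendas are as efficient as Boolean circuits up to polynomial factors, and asymptotically one vote per pair of alternatives is always enough. So neither ignorance of the preferences nor a polynomial limit on the agenda restrains a chair who may design the agenda freely. Protection against agenda control has to come from restricting the form of the agenda, as the amendment and successive procedures do. Our polynomials have large degrees, and the constructions are not meant for use in a chamber.

Several questions remain. Can trees of polynomial size guarantee $(1/2-o(1))m$ wins, and can a linear guarantee be reached with $O(\log m)$ votes? Is there a tree of polynomial size that always selects from the uncovered set? What is the order of $\ell(m)-\binom m2$? Finally, our agendas reconsider alternatives many times, and it would be interesting to know how their power depends on the number of reconsiderations allowed.

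\begin{thebibliography}{99}\small

\bibitem[Angluin(1987)]{Ang}
D.~Angluin. Learning regular sets from queries and counterexamples. \emph{Information and Computation}, 75(2):87--106, 1987.

\bibitem[Banks(1985)]{Banks}
J.~S. Banks. Sophisticated voting outcomes and agenda control. \emph{Social Choice and Welfare}, 1(4):295--306, 1985.

\bibitem[Brandt et~al.(2016)]{BBH}
F.~Brandt, M.~Brill, and P.~Harrenstein. Tournament solutions. In \emph{Handbook of Computational Social Choice}, chapter~3. Cambridge University Press, 2016.

\bibitem[Brandt and Fischer(2008)]{BF}
F.~Brandt and F.~Fischer. Computing the minimal covering set. \emph{Mathematical Social Sciences}, 56(2):254--268, 2008.

\bibitem[Bredereck et~al.(2015)]{BCNW}
R.~Bredereck, J.~Chen, R.~Niedermeier, and T.~Walsh. Parliamentary voting procedures: Agenda control, manipulation, and uncertainty. arXiv preprint, September 2015. Journal version in \emph{Journal of Artificial Intelligence Research}, 59, 2017.

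\bibitem[Camion(1959)]{Cam}
P.~Camion. Chemins et circuits hamiltoniens des graphes complets. \emph{Comptes Rendus de l'Acad\'emie des Sciences de Paris}, 249:2151--2152, 1959.

\bibitem[Farquharson(1969)]{Far}
R.~Farquharson. \emph{Theory of Voting}. Yale University Press, 1969.

\bibitem[Fischer et~al.(2011)]{FPS}
F.~Fischer, A.~D. Procaccia, and A.~Samorodnitsky. A new perspective on implementation by voting trees. \emph{Random Structures \& Algorithms}, 39(1):59--82, 2011.

\bibitem[Gallai(1967)]{Gal}
T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:25--66, 1967.

\bibitem[Horan(2012)]{Hor12}
S.~Horan. Implementation by agenda voting. In \emph{Proceedings of COMSOC}, 2012.

\bibitem[Horan(2013)]{Hor13}
S.~Horan. Implementation of majority voting rules. Working paper, 2013.

\bibitem[Horan(2021)]{Hor21}
S.~Horan. Agendas in legislative decision-making. \emph{Theoretical Economics}, 16(1):235--274, 2021.

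\bibitem[Iglesias et~al.(2014)]{IIL}
J.~Iglesias, N.~Ince, and P.-S. Loh. Computing with voting trees. \emph{SIAM Journal on Discrete Mathematics}, 28(2), 2014. arXiv:1211.0515.

\bibitem[Laffond et~al.(1996)]{LLL}
G.~Laffond, J.~Lain\'e, and J.-F. Laslier. Composition-consistent tournament solutions and social choice functions. \emph{Social Choice and Welfare}, 13(1):75--93, 1996.

\bibitem[Long and Wagner(2019)]{LW}
J.~Long and A.~Z. Wagner. The performance guarantee of randomized perfect voting trees. arXiv:1905.03145, 2019.

\bibitem[Mar\'oti(2002)]{Mar}
M.~Mar\'oti. \emph{The Variety Generated by Tournaments}. PhD thesis, Vanderbilt University, 2002.

\bibitem[McGarvey(1953)]{McG}
D.~C. McGarvey. A theorem on the construction of voting paradoxes. \emph{Econometrica}, 21(4):608--610, 1953.

\bibitem[McKelvey and Niemi(1978)]{MN}
R.~D. McKelvey and R.~G. Niemi. A multistage game representation of sophisticated voting for binary procedures. \emph{Journal of Economic Theory}, 18(1):1--22, 1978.

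\bibitem[Miller(1977)]{Mil}
N.~R. Miller. Graph-theoretical approaches to the theory of voting. \emph{American Journal of Political Science}, 21(4):769--803, 1977.

\bibitem[Moulin(1986)]{Mou}
H.~Moulin. Choosing from a tournament. \emph{Social Choice and Welfare}, 3(4):271--291, 1986.

\bibitem[Riordan and Shannon(1942)]{RS}
J.~Riordan and C.~E. Shannon. The number of two-terminal series-parallel networks. \emph{Journal of Mathematics and Physics}, 21:83--93, 1942.

\bibitem[Shepsle and Weingast(1984)]{SW}
K.~A. Shepsle and B.~R. Weingast. Uncovered sets and sophisticated voting outcomes with implications for agenda institutions. \emph{American Journal of Political Science}, 28(1):49--74, 1984.

\bibitem[Srivastava and Trick(1996)]{ST}
S.~Srivastava and M.~A. Trick. Sophisticated voting rules: The case of two tournaments. \emph{Social Choice and Welfare}, 13:275--289, 1996.

\bibitem[Trick(2006)]{Trick}
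M.~A. Trick. Small binary voting trees. In \emph{Proceedings of COMSOC}, 2006.

\bibitem[Wegener(1987)]{Weg}
I.~Wegener. \emph{The Complexity of Boolean Functions}. Wiley--Teubner, 1987.

\bibitem[Yang(2025)]{Yang}
Y.~Yang. On the parameterized complexity of controlling amendment and successive winners. arXiv:2501.00860, 2025.

\end{thebibliography}
\end{document}
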